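\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\CAP}{\operatorname{CAP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{A short proof of stability for singular elliptic equations
with Dirichlet operator and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klimsiak proved that if $A$ is a symmetric L\'evy operator on an open
set and $\mu_n$ are mollifications of a finite positive measure $\mu$,
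then the solutions of $-Au_n=u_n^{-\gamma}\cdot\mu_n$ converge to the
solution whose datum is the diffuse part of $\mu$. We derive his
theorem from one comparison estimate, obtained by testing the
difference of two equations with a truncation. The proof needs no
stochastic calculus and no identification of limit measures. It gives
convergence in capacity and applies to every positive continuous
nonincreasing nonlinearity vanishing at infinity.
\end{abstract}
\noindent{\small\bf Mathematics Subject Classification (2020):
35J75, 31C25, 60J45.}

\section{Introduction}

Let $A$ be the generator of a transient regular symmetric Dirichlet
form $(\EE,D[\EE])$ on $L^2(E;m)$, and let $\mu$ be a finite positive
measure on $E$. This note concerns the dependence on $\mu$ of the
solution of
\begin{equation}\label{eq}
-Au=g(u)\cdot\mu,\quad u>0,
\end{equation}
where
\begin{equation}\label{G}
g:(0,\infty)\to(0,\infty)\ \text{is continuous and nonincreasing},
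\qquad \lim_{s\to\infty}g(s)=0 .
\end{equation}
The example to keep in mind is $g(s)=s^{-\gamma}$, $\gamma>0$, with
$A$ the fractional Laplacian on an open set $D\subset\BR^d$ with zero
exterior condition.

Write $\mu=\mu_d+\mu_c$, where the diffuse part $\mu_d$ charges no set
of zero capacity and the concentrated part $\mu_c$ is carried by such
a set. The main theorem of Klimsiak \cite[Theorem 7.3]{K} says that
$\mu_c$ is lost under mollification. More precisely, if $A$ is a
symmetric L\'evy operator on $D$ and
\begin{equation}\label{moll}
-Au_n=g(u_n)\cdot(j_{1/n}*\mu),\qquad -Au=g(u)\cdot\mu_d,
\end{equation}
then $u_n\to u$ in the topology of $m$-a.e.\ convergence: every
subsequence has a further subsequence converging to $u$ $m$-a.e.
Besides \eqref{G}, it is assumed there that
$c_1\le s^\gamma g(s)\le c_2$, that $\mu_d\ne0$, and that the form
satisfies the hypotheses ($\EE.7$) and (L) recalled in
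Section~\ref{sec2}.

For local operators the loss of $\mu_c$ goes back to Murat and
Porretta \cite{MP} (bounded $g$) and to Boccardo and Orsina \cite{BO};
see also \cite{DDO,OP}, and see \cite{BH} for concentrated data and the
fractional Laplacian. The proof in \cite{K} treats the two parts of
$\mu$ separately, in both cases by compactness. For $\mu_c$ it
estimates the energy of $u_n^{(\gamma+1)/2}$ and shows that vague
limits of the right-hand sides are smooth measures. For $\mu_d$ it
develops a notion of convergence of additive functionals and uses limit
theorems for semimartingales and the fine topology. These steps take up
most of Sections 4--7 of \cite{K}.

Here we compare $u_n$ with $u$ directly. In Section~\ref{sec3} we test
the difference of two equations, with solutions $u_1,u_2$, with
\[
\phi=(u_1-u_2-\eta-2\ve)^+\wedge\ve ,
\]
where $\eta\ge0$ has small energy and is large near the set carrying
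$\mu_c$. Where $\phi>0$ we have $u_1>\eta$, so $g(u_1)$ is small near
that set. This disposes of the concentrated part. Where $\phi>0$ we
also have $u_1>u_2+2\ve$, which leaves room for a bounded Lipschitz
function of $u_2$ between $g(u_1)$ and $g(u_2)$. This reduces the
diffuse part to a linear estimate.

In Section~\ref{sec4} we deduce a stability theorem for general forms.
As a special case it answers the question, left open in
\cite[Section 5]{K}, whether the solutions tend to zero along every
narrow approximation of a concentrated measure. In Section~\ref{sec5}
we check that the stability theorem applies to mollifications and
obtain Klimsiak's theorem, with convergence in capacity, as
Theorem~\ref{main}. The convergence proof consists of
Lemma~\ref{energy}, Proposition~\ref{comp}, Theorem~\ref{stab} and
Lemma~\ref{fourier}. It is independent of the two complements that we
include: existence of the solutions (Proposition~\ref{exist}), and
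$m$-a.e.\ convergence of the whole sequence under (L)
(Proposition~\ref{whole}). No result of \cite{K} is used.

Several ingredients are borrowed. Truncations of a difference shifted
by $\ve$ were used for uniqueness in singular problems in
\cite{CS,CMSS}. Approximating $\mu_d$ and $\mu_c$ in different senses,
and using functions of small energy near the carrier of $\mu_c$, are
devices of \cite{DMOP,MP}. There such functions are multiplicative
cut-offs, whereas we subtract $\eta$ inside the truncation. The norm
\eqref{star} reflects the decomposition of diffuse measures in
\cite{BGO,KR2}, which was applied to mollified data in \cite{BMP}.
Lemma~\ref{fourier} is a localized form of the Fourier argument in
\cite[Proposition 7.2]{K}, and the existence proof follows the
monotone scheme of \cite{BO,K}.

\section{Preliminaries}\label{sec2}

Throughout, $E$ is a locally compact separable metric space, $m$ is a
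Radon measure with full support, $(\EE,D[\EE])$ is a transient regular
symmetric Dirichlet form on $L^2(E;m)$, and $g$ satisfies \eqref{G}.
The extended Dirichlet space $V=D_e[\EE]$ is a Hilbert space with norm
$\|v\|=\EE(v,v)^{1/2}$, in which $D[\EE]\cap C_c(E)$ is dense. We
always take quasi-continuous Borel versions of its elements. The
$0$-order capacity
\[
\CAP(B)=\inf\{\|v\|^2: v\in V,\ v\ge1\text{ q.e. on }B\}
\]
is countably subadditive and outer regular, and its null sets are the
exceptional sets \cite[Section 2.1]{FOT}. We say that $u_n\to u$
\emph{in capacity} if $\CAP(|u_n-u|>\ve)\to0$ for all $\ve>0$. In that
case every subsequence has a further subsequence with
$\CAP(|u_{n_k}-u|>1/k)\le2^{-k}$, and this one converges to $u$ q.e.,
hence $m$-a.e.

Let $\MM_b^+$ be the set of finite positive Borel measures on $E$ and
$\MM_{0,b}^+$ the set of those charging no exceptional set. Narrow
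convergence means convergence against bounded continuous functions. For
a difference $\rho$ of two measures in $\MM_{0,b}^+$ put
\begin{equation}\label{star}
\|\rho\|_*=\sup\Big\{\Big|\int v\,d\rho\Big|:\
v\in V,\ \|v\|\le1,\ |v|\le1\Big\}.
\end{equation}
Clearly $\|\rho\|_*\le\|\rho\|_{TV}$.

Let $(X,P_x)$ be the Hunt process of the form and $\zeta$ its lifetime.
For $\mu\in\MM^+_{0,b}$ let $A^\mu$ be the positive continuous additive
functional with Revuz measure $\mu$, and for Borel $f\ge0$ put
\[
R(f\cdot\mu)(x)=E_x\int_0^\zeta f(X_t)\,dA^\mu_t .
\]
Up to an exceptional set this depends only on the measure $f\cdot\mu$.
A smooth measure $\nu$ has \emph{finite energy} if
$\int|v|\,d\nu\le c\|v\|$ for some $c$ and all $v\in V$. We use the
following standard facts from \cite[Sections 1.4, 1.5, 2.2, 5.1]{FOT}.
\begin{enumerate}
\item[(P1)] If $v\in V$ and $\theta:\BR\to\BR$ is $1$-Lipschitz with
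$\theta(0)=0$, then $\theta(v)\in V$ and $\|\theta(v)\|\le\|v\|$. If
$v,w\in V$ are bounded, then $vw\in V$ and
$\|vw\|\le\|v\|_\infty\|w\|+\|w\|_\infty\|v\|$. Neither statement
requires transience.
\item[(P2)] If $\{v_k\}$ is bounded in $V$ and $v_k\to v$ $m$-a.e.,
then $v\in V$ and $\|v\|\le\liminf_k\|v_k\|$.
\item[(P3)] For $\mu\in\MM_{0,b}^+$ there is an increasing sequence of
compact sets $F_k$ such that $\mu(E\setminus F_k)\to0$ and each
$\one_{F_k}\cdot\mu$ has finite energy.
\item[(P4)] If $\nu\in\MM_{0,b}^+$ has finite energy, then $R\nu$ is a
quasi-continuous element of $V$ and $\EE(R\nu,v)=\int v\,d\nu$ for all
$v\in V$.
\end{enumerate}
If $\theta$ in (P1) is also nondecreasing, then $s\mapsto s-2\theta(s)$
is $1$-Lipschitz. Expanding $\|v-2\theta(v)\|^2\le\|v\|^2$ gives
\begin{equation}\label{markov}
\|\theta(v)\|^2\le\EE(v,\theta(v)).
\end{equation}

We use the same notion of solution as \cite{K}.

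\begin{definition}
Let $\mu\in\MM_{0,b}^+$, $\mu\neq0$. A solution of \eqref{eq} with
datum $\mu$ is a quasi-continuous function $u$ such that $0<u<\infty$
q.e.\ and $u=R(g(u)\cdot\mu)$ q.e.
\end{definition}

We also agree that the solution with datum $\mu=0$ is $u=0$, and that
then $g(u)\cdot\mu=0$. The following hypotheses of \cite{K} will be
needed only for the two complements.
\begin{enumerate}
\item[($\EE.7$)] Every nearly Borel set of positive capacity is hit by
$X$ with positive $P_x$-probability for q.e.\ $x$.
\item[(L)] The resolvent kernels $R_\alpha(x,\cdot)$, $\alpha>0$,
$x\in E$, of $X$ are absolutely continuous with respect to $m$.
\end{enumerate}

\section{Comparison, uniqueness and existence of solutions}\label{sec3}

\subsection{Comparison and uniqueness}

Solutions need not belong to $V$, so we first justify our test
function. For $\ve>0$ let $\Theta_\ve$ be the set of nondecreasing
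$1$-Lipschitz functions $\theta:\BR\to[0,\ve]$ vanishing on
$(-\infty,\ve]$.

\begin{lemma}\label{energy}
Let $u_1,u_2$ be solutions with data $\mu_1,\mu_2\in\MM_{0,b}^+$, let
$0\le\eta\in V$ and $\theta\in\Theta_\ve$. Then
$\phi=\theta(u_1-u_2-\eta)$ belongs to $V$ and
\[
\|\phi\|^2+2\int\phi\,g(u_2)\,d\mu_2
\le2\int\phi\,g(u_1)\,d\mu_1+\|\eta\|^2
\le2\ve g(\ve)\mu_1(E)+\|\eta\|^2 .
\]
\end{lemma}

\begin{proof}
Take $F_k$ from (P3) for $\mu_1+\mu_2$ and put
\[
\nu_i^k=\one_{F_k}(g(u_i)\wedge k)\cdot\mu_i,\qquad u_i^k=R\nu_i^k,
\qquad \phi_k=\theta(u_1^k-u_2^k-\eta).
\]
By monotone convergence $u_i^k\nearrow u_i$ q.e., so $\phi_k\to\phi$
q.e. By \eqref{markov} and (P4),
\[
\|\phi_k\|^2\le\EE(u_1^k-u_2^k-\eta,\phi_k)
\le\int\phi_k\,d\nu_1^k-\int\phi_k\,d\nu_2^k
+\tfrac12\|\eta\|^2+\tfrac12\|\phi_k\|^2 .
\]
Hence
\[
\|\phi_k\|^2+2\int\phi_k\,d\nu_2^k
\le2\int\phi_k\,g(u_1)\,d\mu_1+\|\eta\|^2 .
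\]
Since $\phi_k\le\theta(u_1)\le\ve\one_{\{u_1>\ve\}}$, we have
$\phi_k\,g(u_1)\le\ve g(\ve)$. Now let $k\to\infty$, using dominated
convergence on the right, and (P2) and Fatou's lemma on the left.
\end{proof}

\begin{proposition}\label{comp}
For $i=1,2$ let $u_i$ be a solution with datum
$\mu_i=\lambda_i+\sigma_i$, where $\lambda_i,\sigma_i\in\MM_{0,b}^+$
and $\mu_i(E)\le M$. Let $\ve>0$ and $0\le\eta\in V$, $\|\eta\|\le1$.
Then
\[
\CAP(u_1-u_2>4\ve)\le C\Big(\|\lambda_1-\lambda_2\|_*
+\int g(\ve+\eta)\,d\sigma_1+\|\eta\|^2\Big),
\]
where $C$ depends only on $\ve$, $g(\ve)$ and $M$.
\end{proposition}

\begin{proof}
Put
\[
\phi=(u_1-u_2-\eta-2\ve)^+\wedge\ve,\qquad
h(s)=\frac1\ve\int_0^\ve g\big((s\vee\ve)+t\big)\,dt .
\]
As $g$ is nonincreasing, $h(s)\ge g(s+2\ve)$ for $s\ge0$ and
$h(s)\le g(s)$ for $s>0$. On $\{\phi>0\}$ we have
$u_1>u_2+\eta+2\ve$, so there $g(u_1)\le h(u_2)$ and
$g(u_1)\le g(\ve+\eta)$. Therefore Lemma~\ref{energy} gives
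\begin{equation}\label{key}
\|\phi\|^2\le2\int\phi\,h(u_2)\,d(\lambda_1-\lambda_2)
+2\ve\int g(\ve+\eta)\,d\sigma_1+\|\eta\|^2 .
\end{equation}

The function $h$ is nonincreasing, is constant on $(-\infty,\ve]$,
takes values in $[0,g(\ve)]$ and has Lipschitz constant at most
$g(\ve)/\ve$. Thus $h=h(0)-\ve^{-1}g(\ve)\theta$ for some
$\theta\in\Theta_\ve$. By Lemma~\ref{energy}, applied to the pairs
$(u_1,u_2)$ and $(u_2,0)$, both $\phi$ and $\theta(u_2)$ have norm at
most $K=(2\ve g(\ve)M+1)^{1/2}$. Both take values in $[0,\ve]$, so by
(P1),
\[
\phi\,h(u_2)\in V,\qquad\|\phi\,h(u_2)\|\le3g(\ve)K,\qquad
0\le\phi\,h(u_2)\le\ve g(\ve).
\]
Hence the first integral in \eqref{key} is at most
$(3K+\ve)g(\ve)\|\lambda_1-\lambda_2\|_*$. Finally, on
$\{u_1-u_2>4\ve\}$ either $\phi=\ve$ or $\eta\ge\ve$, so this set has
capacity at most $\ve^{-2}(\|\phi\|^2+\|\eta\|^2)$.
\end{proof}

Taking $\lambda_1=\lambda_2$, $\sigma_1=\sigma_2=0$ and $\eta=0$ gives
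uniqueness.

\begin{corollary}\label{unique}
Two solutions with the same datum in $\MM_{0,b}^+$ coincide q.e.
\end{corollary}

\subsection{Existence}

This subsection shows that the solutions in \eqref{moll} exist. It is
not used in proving that they converge in capacity. We start with a
form of the classical maximum principle.

\begin{lemma}\label{max}
Let $\mu\in\MM_{0,b}^+$, let $f\ge0$ be Borel and let $w$ be a Borel
function equal q.e.\ to $R(f\cdot\mu)$. Then
$R(\one_{\{w\le t\}}f\cdot\mu)\le t$ q.e.\ for every $t>0$.
\end{lemma}

\begin{proof}
Let $\nu_k=\one_{F_k\cap\{w\le t\}}(f\wedge k)\cdot\mu$ with $F_k$ from
(P3). Since $R\nu_k\le w$ q.e., \eqref{markov} and (P4) give
$\|(R\nu_k-t)^+\|^2\le\int(R\nu_k-t)^+\,d\nu_k=0$. Let $k\to\infty$.
\end{proof}

We also need two facts of the linear theory
\cite[Proposition 5.13, Lemma 4.3]{KR}: $R\mu<\infty$ q.e.\ for
$\mu\in\MM_{0,b}^+$, and the potential of a smooth measure is
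quasi-continuous if it is finite q.e.

\begin{proposition}\label{exist}
Under $(\EE.7)$, equation \eqref{eq} has a solution for every
$\mu\in\MM_{0,b}^+$.
\end{proposition}

\begin{proof}
Let $\mu\ne0$ and take $F_k$ from (P3) with $\mu(F_1)>0$. The function
$G_k(s)=\int_0^sg(t\vee k^{-1})\,dt$ is $C^1$, concave and Lipschitz,
so the functional $\frac12\|v\|^2-\int_{F_k}G_k(v)\,d\mu$ is convex,
continuous and coercive on $V$. By (P4) its minimizer $v_k$ satisfies
\[
v_k=R(f_k\cdot\mu),\qquad f_k=\one_{F_k}\,g(v_k\vee k^{-1}).
\]
On $\{v_k>v_{k+1}\}$ we have $f_k\le f_{k+1}$, so
$\|(v_k-v_{k+1})^+\|^2\le0$ by \eqref{markov}. Thus $v_k$ increases
q.e.\ to some $u$. Since $v_1\neq0$, the set $B=\{v_1>c\}$ has positive
capacity for some $c>0$. As $v_1$ is excessive, ($\EE.7$) gives
$u(x)\ge v_1(x)\ge cP_x(X\text{ hits }B)>0$ q.e. By Lemma~\ref{max},
for every $\ve>0$,
\[
v_k\le\ve+R(g(v_k\vee\ve)\cdot\mu)\le\ve+g(\ve)R\mu<\infty
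\quad\text{q.e.}
\]
So $u<\infty$ q.e., and dominated convergence gives
$u\le\ve+R(g(u)\cdot\mu)$. Since $f_k\to g(u)$ $\mu$-a.e., Fatou's
lemma gives $u\ge R(g(u)\cdot\mu)$. Hence $u=R(g(u)\cdot\mu)$ q.e. The
measure $g(u)\cdot\mu$ is smooth, because $g(u)$ is dominated by the
quasi-continuous function $g(v_1)$. Therefore $u$ is quasi-continuous.
\end{proof}

\section{Stability: General forms}\label{sec4}

\begin{theorem}\label{stab}
Let $\lambda,\lambda_n,\sigma_n\in\MM_{0,b}^+$. Assume that
$\sup_n\lambda_n(E)<\infty$, that $\|\lambda_n-\lambda\|_*\to0$, and
that $\sigma_n$ converges narrowly to a measure $\sigma\in\MM_b^+$
carried by a set of zero capacity. If $u_n$ and $u$ are solutions with
data $\lambda_n+\sigma_n$ and $\lambda$, then $u_n\to u$ in capacity.
\end{theorem}

\begin{proof}
Let $M$ bound the masses of all the data, and fix $\ve>0$.
Proposition~\ref{comp} for the pair $(u,u_n)$, with $\eta=0$, gives
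\[
\CAP(u-u_n>4\ve)\le C\|\lambda_n-\lambda\|_*\to0 .
\]
For $\delta\in(0,1)$ choose an open set $U$ with
$\sigma(E\setminus U)=0$ and $\CAP(U)<\delta^4$. Then there is
$0\le\eta\in V$ with $\|\eta\|\le\delta$ and $\eta\ge1/\delta$ q.e.\ on
$U$. Since $E\setminus U$ is closed, $\sigma_n(E\setminus U)\to0$.
Moreover,
\[
\int g(\ve+\eta)\,d\sigma_n\le Mg(1/\delta)+g(\ve)\sigma_n(E\setminus U).
\]
Proposition~\ref{comp} for the pair $(u_n,u)$ now gives
\[
\limsup_{n\to\infty}\CAP(u_n-u>4\ve)\le C\big(Mg(1/\delta)+\delta^2\big),
\]
and the right-hand side tends to zero with $\delta$.
\end{proof}

The case $\lambda_n=\lambda=0$ answers the question raised before
Theorem 5.4 of \cite{K}. For every $\gamma>0$ and every form considered
here, the solutions tend to zero whenever their data converge narrowly
to a concentrated measure.

\section{Stability: Mollified measures}\label{sec5}

We now turn to the forms of \cite[Theorem 7.3]{K}. Let
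\[
\psi(\xi)=\tfrac12(Q\xi,\xi)+\int_{\BR^d}(1-\cos(\xi,y))\,J(dy),
\]
where $Q$ is a symmetric nonnegative definite matrix and $J$ is a
symmetric measure on $\BR^d\setminus\{0\}$ with
$\int(1\wedge|y|^2)\,J(dy)<\infty$. Then
\[
\BB(v,w)=\int_{\BR^d}\hat v\,\overline{\hat w}\,\psi\,d\xi,\qquad
D[\BB]=\{v\in L^2(\BR^d):\BB(v,v)<\infty\}
\]
is a regular Dirichlet form whose domain contains $C_c^\infty(\BR^d)$
\cite[Example 1.4.1]{FOT}. Write $\BB_1=\BB+(\cdot,\cdot)_{L^2}$.

In this section $E=D$ is an open subset of $\BR^d$, $m$ is Lebesgue
measure, and $\EE$ is the part of $\BB$ on $D$, that is, its
restriction to the $\BB_1$-closure of $D[\BB]\cap C_c(D)$. (In \cite{K}
the domain is written as the set of $v\in D[\BB]$ vanishing a.e.\ off
$D$. This is the same space under the standing assumption of
regularity made there.) As before $\EE$ is assumed transient, but $\BB$
may be recurrent. A subset of $D$ is exceptional for $\EE$ if and only
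if it is exceptional for $\BB$ \cite[Theorem 4.4.3]{FOT}.

Let $j\ge0$ be a smooth even function with integral one, supported in
the closed unit ball, and let $j_{1/n}(x)=n^dj(nx)$. Functions and
measures on $D$ are extended by zero. When $j_{1/n}*\mu$ is regarded as
a measure on $D$, its restriction to $D$ is meant.

\begin{lemma}\label{fourier}
If $\lambda\in\MM_{0,b}^+$, then $\|j_{1/n}*\lambda-\lambda\|_*\to0$.
\end{lemma}

\begin{proof}
Replacing $\lambda$ by $\lambda'$ changes the norm in question by at
most $2\|\lambda-\lambda'\|_{TV}$. So by (P3) and (P4), applied to the
transient form $\BB_1$, we may assume that $\lambda$ has compact
support and that there is $p\in D[\BB]$ with
$\int w\,d\lambda=\BB_1(p,w)$ for all continuous $w\in D[\BB]$.

In \eqref{star} it suffices to take $v\in D[\EE]\cap C_c(D)$. Indeed,
any admissible $v$ is the limit in $V$, and along a subsequence q.e.,
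of such functions of norm at most one. We may truncate these at $\pm1$
and use dominated convergence.

Fix $\chi\in C_c^\infty(\BR^d)$ with $0\le\chi\le1$ and $\chi=1$ within
distance one of the support of $\lambda$. Let $v\in D[\EE]\cap C_c(D)$,
$\|v\|\le1$, $|v|\le1$, and put $w=\chi v$. By (P1) for $\BB$,
\[
\BB_1(w,w)\le\big(1+\BB(\chi,\chi)^{1/2}\big)^2+\|\chi\|_{L^2}^2=:c .
\]
Convolution with $j_{1/n}$ is the real Fourier multiplier $q(\xi/n)$,
where $q(\xi)=\int\cos(\xi,y)j(y)\,dy$. Hence
\[
\int v\,d(j_{1/n}*\lambda-\lambda)=\int(j_{1/n}*w-w)\,d\lambda
=\BB_1(j_{1/n}*p-p,w).
\]
By the Cauchy--Schwarz inequality and dominated convergence,
\[
\|j_{1/n}*\lambda-\lambda\|_*^2
\le c\int_{\BR^d}|q(\xi/n)-1|^2\,|\hat p(\xi)|^2(1+\psi(\xi))\,d\xi\to0 .
\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $\mu\in\MM_b^+$, and let $u_n,u$ be solutions of \eqref{moll}. Then
$u_n\to u$ in capacity. In particular, every subsequence of $\{u_n\}$
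has a further subsequence converging to $u$ q.e.\ and $m$-a.e.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{stab} with $\lambda=\mu_d$,
$\lambda_n=j_{1/n}*\mu_d$ and $\sigma_n=j_{1/n}*\mu_c$. The masses are
at most $\mu(D)$, and $\|\lambda_n-\lambda\|_*\to0$ by
Lemma~\ref{fourier}. If $f$ is bounded and continuous on $D$, then
$j_{1/n}*f\to f$ boundedly at every point of $D$, so
$\int f\,d\sigma_n=\int j_{1/n}*f\,d\mu_c\to\int f\,d\mu_c$. Thus
$\sigma_n\to\mu_c$ narrowly.
\end{proof}

Under ($\EE.7$) the solutions $u_n,u$ exist and are unique, by
Proposition~\ref{exist} and Corollary~\ref{unique}. This completes the
proof of \cite[Theorem 7.3]{K}.

Hypothesis (L) has not been used so far. We finish by showing that it
allows one to dispense with subsequences.

\begin{proposition}\label{whole}
If in Theorem~\ref{main} the form satisfies {\rm(L)}, then the whole
sequence $\{u_n\}$ converges to $u$ $m$-a.e.
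\end{proposition}

\begin{proof}
All inequalities below hold a.e.\ in $D$. Put $f_n=j_{1/n}*\mu$ and
write $Rf=R(f\cdot m)$. By Lemma~\ref{max}, for $\alpha,\ve,k>0$,
\[
R_\alpha(g(u_n)f_n)\le\ve+g(\ve)R_\alpha f_n,\qquad
(u_n-k)^+\le g(k)Rf_n .
\]
Since $u_n=R_\alpha(g(u_n)f_n)+\alpha R_\alpha u_n$ and
$\alpha R_\alpha R\le R$, it follows that
\[
0\le u_n-\alpha R_\alpha(u_n\wedge k)
\le\ve+g(\ve)R_\alpha f_n+g(k)Rf_n .
\]
By (L) and Theorem~\ref{main}, $R_\alpha(u_n\wedge k)$ converges
pointwise as $n\to\infty$. We claim that
\begin{equation}\label{claim}
\int_D\limsup_{n}R_\alpha f_n\,dm\le\frac{\mu(D)}\alpha,\qquad
\limsup_nRf_n<\infty .
\end{equation}
Given this, letting $n\to\infty$, $k\to\infty$, $\alpha\to\infty$ and
$\ve\to0$, in this order, shows that $\limsup_nu_n=\liminf_nu_n$. By
Theorem~\ref{main} the common value is $u$.

The process $X$ is the L\'evy process with exponent $\psi$ killed on
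leaving $D$. So $R_\alpha f\le r_\alpha*f$ for $f\ge0$, where
$r_\alpha$ is the resolvent measure of the L\'evy process, of mass
$1/\alpha$. By Lebesgue's differentiation theorem, the mollifications
of a finite measure converge a.e.\ to the density of its absolutely
continuous part. Applied to $r_\alpha*\mu$, this gives the first part
of \eqref{claim}.

By (L), $r_1$ has a nonzero absolutely continuous part. Hence
$r_1=a+b\cdot m$, where $a$ is a positive measure of mass less than one
and $b\ge0$ is bounded with compact support. The measure
$\rho=\sum_{i\ge0}a^{*i}*\mu$ is finite, and $\rho_n=j_{1/n}*\rho$
satisfies $\rho_n=f_n+a*\rho_n$. Therefore
\[
Rf_n+R(a*\rho_n)=R_1\rho_n+RR_1\rho_n
\le r_1*\rho_n+R(b*\rho_n)+R(a*\rho_n).
\]
Potentials of integrable functions are finite a.e., so we may cancel
$R(a*\rho_n)$. With $\bar b=\sup_n j_{1/n}*b\in L^1(\BR^d)$ we obtain
\[
Rf_n\le j_{1/n}*(r_1*\rho)+R(\bar b*\rho).
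\]
The first term has a finite limit a.e.\ and the second is finite a.e.
This proves the second part of \eqref{claim}.
\end{proof}

\end{document}
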